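\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Optimal Stability Exponents in Inverse Modified Scattering]{Optimal Stability Exponents in Inverse Modified Scattering for Cubic NLS with a Repulsive Delta Potential}
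\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how stably the localized coefficient of a one-dimensional cubic Schr\"odinger equation with a repulsive delta potential can be recovered from the small-data modified scattering map. Xie obtained the H\"older exponent $1/696$ for the coefficient and $1/232$ for its one-sided primitives. Under the same hypotheses and for the same distance between maps, we prove the exponent $1/9$ for the coefficient and, up to a logarithm, the exponent $1/4$ for the primitives. We also show that neither exponent can be increased.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper concerns the inverse problem for the equation
\begin{equation}\label{main}
i\partial_tu=H_qu+\lambda(1+a)|u|^2u,\qquad u(0)=\varphi,\qquad H_q=-\partial_x^2+q\delta_0,
\end{equation}
on the line. The constant $\lambda\in\R\setminus\{0\}$ is known, while $q>0$ and the real function $a$ are to be found. The data are small in the space $\Sigma$ with norm $\|\varphi\|_\Sigma=\|\varphi\|_{H^1}+\|x\varphi\|_{L^2}$. The class of coefficients is that of Chen--Murphy \cite{CM1} and Xie \cite{X}.

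\begin{definition}
For $M\ge1$, let $\mathcal P_M$ be the set of pairs $(q,a)$ such that $M^{-1}\le q\le M$, $a$ is real, and
\[
\|a\|_{\mathrm{ad}}:=\|a\|_{L^1}+\|a\|_{L^\infty}+\|xa\|_{L^2}+\|a'\|_{L^1}\le M.
\]
\end{definition}

Let $R_q(\xi)=q/(2i|\xi|-q)$ and $T_q=1+R_q$. The outgoing distorted Fourier transform is
\begin{equation}\label{eq:Fq}
\F_qf(\xi)=\frac1{\sqrt{2\pi}}\int\big(e^{-ix\xi}+R_q(\xi)e^{i|x||\xi|}\big)f(x)\,dx.
\end{equation}
To a solution of \eqref{main} we associate
\begin{equation}\label{eq:FG}
F(t)=e^{it\xi^2}\F_qu(t),\qquad \Theta(t)=\frac\lambda2\int_1^t|F(s)|^2\frac{ds}s,\qquad G(t)=e^{i\Theta(t)}F(t).
\end{equation}
For small data $G(t)$ has a limit $G_\infty$ as $t\to\infty$. As we check in Section \ref{sec:lin}, the \emph{modified scattering map} of \cite{X} is
\begin{equation}\label{eq:S}
S_{q,a}(\varphi)(\xi)=\Big(\frac{\overline{T_q(\xi)}}{T_q(\xi)}\,G_\infty(\xi),\ G_\infty(-\xi)\Big)^T.
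\end{equation}
Following \cite{X}, we compare two maps on a ball of radius $r$ by
\[
\|S_{q,a}-S_{\tilde q,b}\|_r:=\sup_{\substack{\varphi\in\mathcal S(\R)\\0<\|\varphi\|_\Sigma\le r}}\frac{\|S_{q,a}(\varphi)-S_{\tilde q,b}(\varphi)\|_{L^2\times L^2}}{\|\varphi\|_\Sigma},
\]
and we measure one-sided primitives by
\[
\|c\|_{\mathrm{pr}}:=\sup_{x>0}\Big|\int_x^\infty c\Big|+\sup_{x<0}\Big|\int_{-\infty}^xc\Big|.
\]

When ordinary scattering holds, the determination of the nonlinearity has been studied in \cite{St,We,Wa,Mu,KMV}, among other works. Stability estimates in dimensions three and higher are due to Chen--Murphy \cite{CM0} and, for a different distance, to Campos--Gonzalez \cite{CaG}. In the long-range case with $q=0$, Chen--Murphy proved uniqueness \cite{CM1} and logarithmic stability \cite{CM2}. For $q>0$ and $a=0$, modified scattering was established by Masaki--Murphy--Segata \cite{MMS}.

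The closest work is that of Xie \cite{X}. Writing $d=\|S_{q,a}-S_{\tilde q,b}\|_r$, Theorem 1.3 of \cite{X} states that, for small $d$,
\begin{equation}\label{eq:Xie}
|q-\tilde q|\lesssim d,\qquad \|a-b\|_{\mathrm{pr}}\lesssim d^{1/232},\qquad \|a-b\|_{L^\infty}\lesssim d^{1/696},
\end{equation}
where the last bound requires $a',b'\in L^2$. Our first result improves both H\"older exponents. Below, $r_0=r_0(\lambda,M)\in(0,1)$ is sufficiently small.

\begin{theorem}\label{thm:stab}
Let $0<r\le r_0$, let $(q,a),(\tilde q,b)\in\mathcal P_M$, and suppose that $\|S_{q,a}-S_{\tilde q,b}\|_r\le d$, where $d>0$. Then
\begin{equation}\label{eq:stab_pr}
\|a-b\|_{\mathrm{pr}}\le C\,d^{1/4}\log^{7/4}(2+1/d).
\end{equation}
If also $\|a'\|_{L^2},\|b'\|_{L^2}\le M$, then
\begin{equation}\label{eq:stab_inf}
\|a-b\|_{L^\infty}\le C\,d^{1/9}.
\end{equation}
The constant $C$ depends only on $\lambda$, $M$ and $r$.
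\end{theorem}

The distance increases with $r$, so the theorem also applies on any larger ball on which the maps are defined. Our second result shows that the exponents are optimal.

\begin{theorem}\label{thm:opt}
Let $M^{-1}\le q\le M$ and $0<r\le r_0$. For large $N$ there are real Schwartz functions $a_N$, $b_N$, each satisfying $\|\cdot\|_{\mathrm{ad}}+\|\partial_x\cdot\|_{L^2}\le1$, such that for every $\gamma>0$
\begin{align}
\|a_N\|_{L^\infty}&\sim N^{-1/2},&\|S_{q,a_N}-S_{q,0}\|_r&\lesssim_\gamma N^{-9/2+\gamma},\label{eq:opt1}\\
\|b_N\|_{\mathrm{pr}}&\sim N^{-1/2},&\|S_{q,b_N}-S_{q,0}\|_r&\lesssim_\gamma N^{-2+\gamma}.\label{eq:opt2}
\end{align}
Hence \eqref{eq:stab_pr} fails for every exponent larger than $1/4$, and \eqref{eq:stab_inf} fails for every exponent larger than $1/9$.
\end{theorem}

Thus the optimal exponent for the coefficient is $1/9$, and it is attained. For the primitives the threshold is $1/4$. We do not know whether the logarithm in \eqref{eq:stab_pr} can be removed.

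The proof of \eqref{eq:Xie} in \cite{X} balances the cubic term of the map against a quintic error, and then tests with high-velocity packets. We replace both steps. First, we expand the map to high order in the amplitude and apply Markov's inequality for polynomials. This isolates the cubic term with a logarithmic loss, and with no loss for concentrated data. The analyticity used here is in the spirit of \cite{CG,PS}, and polynomial approximation is a standard device in quantitative analytic continuation. Second, differentiating the cubic term along the linear flow gives exact local averages of $a-b$. To reach the primitives far from the origin, we let two wide packets interact with a fixed wave of unit size.

Theorem \ref{thm:opt} requires bounds for the full nonlinear map on a fixed ball. Gronwall's inequality loses a power $t^{Cr^2}$, which would spoil the exponents. We show that the true growth is slower than every power of $t$. The model system in that argument is the one studied by Banica--Vega \cite{BV}.

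\subsection*{Notation}
Implicit constants may depend on $\lambda$, $M$ and fixed cutoff functions, and in Sections \ref{sec:inv} and \ref{sec:stab} also on $r$. We write $\la x\ra=(1+x^2)^{1/2}$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the $L^2$ and $L^\infty$ norms, and $\mathbf 1_\pm$ for the indicator of $\R_\pm$. The unitary Fourier transform of $f$ is $\hat f$. We put $U_q(t)=e^{-itH_q}$ and $U_0(t)=e^{it\partial_x^2}$, and drop the index $q$ when it is fixed. Throughout, $\beta=10^{-3}$.

\section{Linear theory for $H$: the outgoing transform and $J(t)$}\label{sec:lin}

\subsection{The outgoing transform}
The transform used in \cite{MMS,X} is
\[
\tilde f(\xi)=\frac1{\sqrt{2\pi}}\int\big(e^{-ix\xi}+\overline{R(\xi)}e^{-i|x||\xi|}\big)f(x)\,dx.
\]
It is unitary on $L^2$ and turns $H$ into multiplication by $\xi^2$. From
\[
|T|^2+|R|^2=1,\qquad T\overline R+\overline TR=0,\qquad (T+R)\overline R=-R,
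\]
we see that $\F_qf(\xi)=T\tilde f(\xi)+R\tilde f(-\xi)$ and that $\F_q$ has the same two properties. In particular, $\|\xi\F_qf\|_2^2=\|f'\|_2^2+q|f(0)|^2$.

In \cite{X} one sets $w=e^{it\xi^2}\tilde u$,
\[
f_1=\overline Tw(\xi)-\overline Rw(-\xi),\qquad f_2=Rw(\xi)+Tw(-\xi),
\]
and the components of the map are the limits of $f_j\exp(\frac{i\lambda}2\int_1^t|f_j|^2\frac{ds}s)$. Since $f_1=(\overline T/T)F(\xi)$ and $f_2=F(-\xi)$, this agrees with \eqref{eq:S}.

Formula \eqref{eq:Fq} can be written as
\begin{equation}\label{eq:Fq2}
\F_qf(\xi)=\hat f(\xi)+R(\xi)\big[\widehat{\mathbf 1_+f}(-|\xi|)+\widehat{\mathbf 1_-f}(|\xi|)\big].
\end{equation}
With $g=\F_qf$, the inversion formula $\F_q^{-1}=\F_q^*$ gives
\begin{equation}\label{eq:half}
U(t)f=U_0(t)f^\pm\ \text{ on }\R_\pm,\qquad \widehat{f^\pm}(\xi)=g(\xi)+\mathbf 1_\mp(\xi)\overline{R(\xi)}\big(g(\xi)+g(-\xi)\big).
\end{equation}

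\begin{lemma}\label{lem:Fq}
The transform $\F_q$ is an isomorphism from $\Sigma$ onto $\{g\in\Sigma:g(0)=0\}$. The maps $f\mapsto f^\pm$ are bounded on $L^2$ and on $\Sigma$. Moreover,
\begin{equation}\label{eq:qLip}
\|\F_q-\F_{\tilde q}\|_{L^2\to L^2}+\sup_t\|U_q(t)-U_{\tilde q}(t)\|_{L^2\to L^2}\lesssim|q-\tilde q|.
\end{equation}
\end{lemma}
\begin{proof}
We have $\|\la\xi\ra g\|_2\sim\|f\|_{H^1}$. By \eqref{eq:Fq2}, $\|g\|_{H^1}\lesssim\|\la x\ra f\|_2$, and $g(0)=0$ because $R(0)=-1$. Conversely, if $g(0)=0$, then $\widehat{f^\pm}$ has no jump, so $\|\la x\ra f^\pm\|_2\lesssim\|g\|_{H^1}$. This proves the first two assertions. Estimate \eqref{eq:qLip} follows from \eqref{eq:Fq2}, the formula $U_q(t)=\F_q^*e^{-it\xi^2}\F_q$, and
\begin{equation}\label{eq:Rdiff}
|R_q(\xi)-R_{\tilde q}(\xi)|\sim|q-\tilde q|\,|\xi|\la\xi\ra^{-2}.\qedhere
\end{equation}
\end{proof}

\subsection{The vector field}
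Let $J=J(t)=x+2it\partial_x$. For $t\ge0$ we put on $\Sigma$ the norm
\[
\|f\|_{\Sigma_t}:=\|f\|_{H^1}+\|J(t)f\|_2+t|f(0)|.
\]

\begin{lemma}\label{lem:pt}
For $t\ge0$,
\begin{gather}
\|f\|_\infty^2\lesssim\la t\ra^{-1}\|f\|_2\|f\|_{\Sigma_t},\label{eq:decay}\\
|x||f(x)|^2\lesssim\|f\|_{H^1}^2+\|Jf\|_2^2,\qquad t|f(x)|\lesssim\la x\ra^{1/2}\|f\|_{\Sigma_t},\label{eq:pt}\\
\|f_1\bar f_2f_3\|_{\Sigma_t}\lesssim\sum_{\{i,j,k\}=\{1,2,3\}}\|f_i\|_\infty\|f_j\|_\infty\|f_k\|_{\Sigma_t}.\label{eq:prod}
\end{gather}
The first bound in \eqref{eq:pt} holds for all real $t$.
\end{lemma}
\begin{proof}
The identities
\begin{equation}\label{eq:Jid}
t\partial_x|f|^2=\Im(\bar fJf),\qquad\partial_x(x|f|^2)=|f|^2+2\Re(\bar f'Jf)
\end{equation}
and the inequality $\|f\|_\infty^2\le2\|f\|_2\|f'\|_2$ give the first two bounds. The other two follow from $J=2ite^{ix^2/4t}\partial_xe^{-ix^2/4t}$.
\end{proof}

\begin{lemma}\label{lem:pc}
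Let $f\in\Sigma$, $u(t)=U(t)f$ and $t\ge0$. Then
\begin{gather}
\|Ju(t)\|_2^2+4qt^2|u(t,0)|^2=\|xf\|_2^2+4q\int_0^ts|u(s,0)|^2ds,\label{eq:pc}\\
\int_t^\infty s|u(s,0)|^2ds\lesssim\la t\ra^{-1/2}\|f\|_\Sigma^2.\label{eq:trace}
\end{gather}
Consequently $\|U(t)f\|_{\Sigma_t}\sim\|f\|_\Sigma$, uniformly in $t\ge0$.
\end{lemma}
\begin{proof}
Put $I=\Im\int x\bar uu_x$. The virial identities for the delta potential (see \cite{LC}) are $\partial_t\|xu\|_2^2=4I$ and $I'=2\|u_x\|_2^2+q|u(t,0)|^2$. The left side of \eqref{eq:pc} is $\|xu\|_2^2-4tI+4t^2\|\xi\F_qf\|_2^2$, so its derivative is $4qt|u(t,0)|^2$.

The function $k=\overline T\,\F_qf/\xi$ satisfies $\|k\|_{H^1}\lesssim\|f\|_\Sigma$, since $\F_qf$ vanishes at the only jump of $\overline T/\xi$. Integration by parts gives
\[
su(s,0)=\frac s{\sqrt{2\pi}}\int e^{-is\xi^2}\xi k\,d\xi=\frac1{2i\sqrt{2\pi}}\int e^{-is\xi^2}k'\,d\xi.
\]
By the free $L^4_tL^\infty_x$ Strichartz estimate, $\|su(s,0)\|_{L^4_s}\lesssim\|f\|_\Sigma$. H\"older's inequality for $s\ge1$ and Sobolev embedding for $s\le1$ yield \eqref{eq:trace}.
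\end{proof}

Define unitary operators by
\[
\W_tf=e^{it\xi^2}\F_qf,\qquad\A_tf(\xi)=(2it)^{1/2}e^{-it\xi^2}f(2t\xi).
\]
Lemmas \ref{lem:Fq} and \ref{lem:pc} imply
\begin{equation}\label{eq:W}
\|\W_tf\|_\Sigma\sim\|f\|_{\Sigma_t},\qquad\|\W_tf\|_\infty^2\lesssim\|f\|_2\|f\|_{\Sigma_t}.
\end{equation}
The next lemma is a version of the asymptotics in \cite{MMS}.

\begin{lemma}\label{lem:asy}
For $t\ge1$,
\[
t^{1/2}\|(\W_t-\A_t)f\|_2+t^{1/4}\|(\W_t-\A_t)f\|_\infty\lesssim\|f\|_{\Sigma_t}.
\]
\end{lemma}
\begin{proof}
The function $\A_tf$ is the Fourier transform of $e^{ix^2/4t}U_0(-t)f$. Since $|e^{ix^2/4t}-1|\lesssim t^{-1/2}|x|$,
\begin{equation}\label{eq:freeasy}
\|\A_tf-e^{it\xi^2}\hat f\|_2\lesssim t^{-1/2}\|Jf\|_2.
\end{equation}
Let $f_\pm=\mathbf 1_\pm(f-f(0)e^{ix^2/4t-x^2})$. Then $\|Jf_\pm\|_2+t\|f_\pm-\mathbf 1_\pm f\|_2\lesssim\|f\|_{\Sigma_t}$, and $\A_tf_\pm$ vanishes on $\R_\mp$. Applying \eqref{eq:freeasy} to $f_\pm$ shows that the bracket in \eqref{eq:Fq2} is $\bigo(t^{-1/2}\|f\|_{\Sigma_t})$ in $L^2$. This proves the $L^2$ bound. The $L^\infty$ bound follows by interpolation with \eqref{eq:W} and $\partial_\xi\A_tf=-i\A_tJf$.
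\end{proof}

\section{The direct problem}\label{sec:direct}
The results of this section are essentially those of \cite{X}, whose argument builds on \cite{HN,MMS,CM1} and on the use of smoothing in \cite{CP}. We include proofs because we need a trilinear formulation and a convergence rate in $L^2$. Set
\[
\mathcal D(u_1,u_2,u_3)(t)=\int_0^tU(t-s)\big[(1+a)u_1\bar u_2u_3(s)\big]ds.
\]

\begin{lemma}\label{lem:tri}
For $u_j\in C([0,t];\Sigma)$ and $f=u_1\bar u_2u_3$,
\[
\|\mathcal D(u_1,u_2,u_3)(t)\|_{\Sigma_t}\lesssim\int_0^t\|f(s)\|_{\Sigma_s}ds+\log(2+t)\sup_{s\le t}\la s\ra^{3/2}\|f(s)\|_\infty.
\]
\end{lemma}
\begin{proof}
The part without $a$ is handled by Lemma \ref{lem:pc}. Denote the supremum by $B$. By \eqref{eq:W}, it remains to estimate $\int_0^te^{is\xi^2}\F_q(af)\,ds$ in $\Sigma$. The terms without a factor $\xi$ are bounded by $\int_0^t\|\la x\ra af\|_2ds\lesssim B$. We are left with the $L^2$ norms of
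\[
\int_0^ts^je^{is\xi^2}\xi\,\F_q(af)\,ds,\qquad j=0,1.
\]
For a bounded kernel $m$, Minkowski's inequality in $x$ and Plancherel's theorem in $s$ give
\begin{equation}\label{eq:smooth}
\Big\||\xi|^{1/2}\iint e^{is\xi^2}m(x,\xi)g(s,x)\,dx\,ds\Big\|_{L^2_\xi}\lesssim\|g\|_{L^1_xL^2_s}.
\end{equation}
Both $s^jaf$ and $s^ja'f$ have $L^1_xL^2_s$ norm $\bigo(B\log^{1/2}(2+t))$. This settles the region $|\xi|\le1$. For $|\xi|\ge1$ write
\[
\xi\F_q(af)=-i\widehat{a'f}-i\widehat{af_x}+\frac{\xi R(\xi)}{\sqrt{2\pi}}\int e^{i|x||\xi|}af\,dx.
\]
As $\xi R$ is bounded, \eqref{eq:smooth} applies to the first and third terms. For the second, the identity $2isf_x=Jf-xf$ gives $\la s\ra\|af_x\|_2\lesssim\|f\|_{\Sigma_s}+\|xa\|_2\|f\|_\infty$.
\end{proof}

On an interval of length $\tau\le1$ the same proof gains a factor $\tau^{1/2}$, with a constant that is locally bounded in time. Thus \eqref{main} is locally well posed in $\Sigma$. Its solutions conserve mass and energy.

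\begin{proposition}\label{prop:direct}
If $(q,a)\in\mathcal P_M$ and $\eps=\|\varphi\|_\Sigma\le r_0$, then $u\in C([0,\infty);\Sigma)$ and
\begin{gather}
\la t\ra^{-\beta}\|u(t)\|_{\Sigma_t}+\la t\ra^{1/2}\|u(t)\|_\infty+\|F(t)\|_\infty\lesssim\eps,\label{eq:apriori}\\
\|G(t)-G_\infty\|_{L^2\cap L^\infty}\lesssim\eps^3t^{-1/5}\quad(t\ge1),\qquad\|G_\infty-\F_q\varphi\|_2\lesssim\eps^3.\label{eq:rate}
\end{gather}
\end{proposition}
\begin{proof}
Assume that $\|u(t)\|_{\Sigma_t}\le K\eps\la t\ra^\beta$ on some interval $[0,t_1]$, where $K\eps\le1$. We have $i\partial_tF=\lambda\W_t[(1+a)|u|^2u]$ and $\A_t(|u|^2u)=\frac1{2t}|\A_tu|^2\A_tu$. Since $a\in L^1\cap L^2$, Lemmas \ref{lem:pt} and \ref{lem:asy} give, for $t\ge1$,
\[
\|\partial_tG\|_{L^2\cap L^\infty}=\Big\|i\partial_tF-\frac\lambda{2t}|F|^2F\Big\|_{L^2\cap L^\infty}\lesssim t^{-5/4}\|u\|_{\Sigma_t}^3\lesssim(K\eps)^3t^{-6/5}.
\]
Hence $\|F\|_\infty\lesssim K\eps$, and then $\la t\ra^{1/2}\|u\|_\infty\lesssim K\eps$ by Lemma \ref{lem:asy}. Lemma \ref{lem:tri} now yields $\|u(t)\|_{\Sigma_t}\le C\eps+C(K\eps)^3\la t\ra^\beta$. This closes the bootstrap for $K$ large and $r_0$ small. Integrating $\partial_tG$, and $\partial_tF$ on $[0,1]$, gives \eqref{eq:rate}.
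\end{proof}

\section{The inverse problem}\label{sec:inv}
In this section and the next we work under the hypotheses of Theorem \ref{thm:stab}. Its conclusions are trivial unless $d$ is small in terms of $\lambda,M,r$, so we assume this. Put
\[
c=a-b,\qquad\ell=\log(1/d),\qquad D=d\,\ell^3.
\]

\subsection{Extraction of the cubic term}
We first recall why
\begin{equation}\label{eq:q}
|q-\tilde q|\lesssim d,
\end{equation}
as proved in \cite{X}. Letting the amplitude tend to zero in the second component of \eqref{eq:S} and using \eqref{eq:rate}, we get $\|(\F_q-\F_{\tilde q})\varphi\|_2\le d\|\varphi\|_\Sigma$. Taking $\varphi=e^{-x^2}$ and using \eqref{eq:Rdiff} proves \eqref{eq:q}.

With $U=U_q$, define
\[
\Q_c(\varphi_1,\varphi_2,\varphi_3,\psi)=\int_0^\infty\!\!\int c\;U(t)\varphi_1\,\overline{U(t)\varphi_2}\,U(t)\varphi_3\,\overline{U(t)\psi}\,dx\,dt.
\]
By \eqref{eq:decay} and Lemma \ref{lem:pc}, the inner integral is
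\begin{equation}\label{eq:crude}
\bigo\big(\la t\ra^{-3/2}\|c\|_2\|\varphi_1\|_\Sigma\|\varphi_2\|_\Sigma\|\varphi_3\|_\Sigma\|\psi\|_2\big).
\end{equation}

\begin{proposition}\label{prop:cubic}
For $\varphi_j\in\Sigma$ and $\psi\in L^2$,
\begin{equation}\label{eq:cubic1}
|\Q_c(\varphi_1,\varphi_2,\varphi_3,\psi)|\lesssim D\,\|\varphi_1\|_\Sigma\|\varphi_2\|_\Sigma\|\varphi_3\|_\Sigma\|\psi\|_2.
\end{equation}
If $\varphi\in\mathcal S$ and $\|\varphi\|_2\le d^{1/5}\|\varphi\|_\Sigma$, then
\begin{equation}\label{eq:cubic2}
|\Q_c(\varphi,\varphi,\varphi,\psi)|\lesssim d\,\|\varphi\|_\Sigma^3\|\psi\|_2.
\end{equation}
\end{proposition}
\begin{proof}
Let $\kappa\in\{1,d^{1/5}\}$. Take $\varphi\in\mathcal S$ with $\|\varphi\|_\Sigma\le1$ and $\|\varphi\|_2\le\kappa$, and let $\|\psi\|_2=1$. Set $t_*=d^{-5}$ and
\[
\|u\|_X=\sup_{0\le t\le t_*}\big(\kappa^{-1/2}\|u(t)\|_2+\kappa^{1/2}\|u(t)\|_{\Sigma_t}\big).
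\]
By \eqref{eq:decay} and \eqref{eq:W}, this norm controls $\la t\ra^{1/2}\|u\|_\infty$ and $\|\W_tu\|_{L^2\cap L^\infty}$. Lemma \ref{lem:tri}, \eqref{eq:prod} and the unitarity of $U$ give
\[
\|\mathcal D(u_1,u_2,u_3)\|_X\lesssim\ell\,\|u_1\|_X\|u_2\|_X\|u_3\|_X,\qquad\|U(t)\varphi\|_X\lesssim\kappa^{1/2}.
\]

For $\eps>0$, the Picard series of the solution with datum $\eps\varphi$ is $\sum_n\eps^{2n+1}u^{(n)}$, where
\[
u^{(0)}=U(t)\varphi,\qquad u^{(n)}=-i\lambda\sum_{n_1+n_2+n_3=n-1}\mathcal D(u^{(n_1)},u^{(n_2)},u^{(n_3)}).
\]
The number of ternary trees grows exponentially, so $\|u^{(n)}\|_X\le C\kappa^{1/2}(C\kappa\ell)^n$. Put $z=\eps^2$ and $F^{(n)}=\W_tu^{(n)}$. Then
\[
\eps^{-1}F=\sum_nz^nF^{(n)},\qquad\Theta(t_*)=\frac{\lambda z}2\int_1^{t_*}\Big(\sum_nz^nF^{(n)}\Big)\Big(\sum_nz^n\overline{F^{(n)}}\Big)\frac{dt}t.
\]
For a large constant $C_0$, these expressions are holomorphic and bounded on $|z|\le(C_0\kappa\ell)^{-1}$, with values in $L^2$ and $L^\infty$ respectively. Therefore
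\[
\eps^{-1}G(t_*)=\sum_{n\ge0}z^nG^{(n)}_{q,a},\qquad\|G^{(n)}_{q,a}\|_2\lesssim(C_0\kappa\ell)^n,
\]
and
\begin{equation}\label{eq:G1}
G^{(1)}_{q,a}=-i\lambda\int_0^{t_*}\W_t\big[(1+a)|U(t)\varphi|^2U(t)\varphi\big]dt+\frac{i\lambda}2(\log t_*)|\F_q\varphi|^2\F_q\varphi.
\end{equation}

Consider the polynomial
\[
P(z)=\sum_{n=0}^mz^n\big\la G^{(n)}_{q,a}-G^{(n)}_{\tilde q,b},\F_q\psi\big\ra.
\]
If $z_0\le r^2$ and $C_0\kappa\ell z_0\le e^{-1}$, then the hypothesis on the maps and \eqref{eq:rate} give
\[
\sup_{[0,z_0]}|P|\lesssim d+t_*^{-1/5}+(C_0\kappa\ell z_0)^m.
\]
Markov's inequality states that $|P'(0)|\le2m^2z_0^{-1}\sup_{[0,z_0]}|P|$. For $\kappa=1$ we choose $z_0=(eC_0\ell)^{-1}$ and $m=\lceil\ell\rceil$, and obtain $|P'(0)|\lesssim d\ell^3$. For $\kappa=d^{1/5}$ we choose $z_0=r^2$ and $m=6$, and obtain $|P'(0)|\lesssim d$.

For both delta strengths we have $\la t\ra\|U(t)\varphi\|_\infty^2+\|\F_q\varphi\|_\infty^2\lesssim\kappa$. So \eqref{eq:G1}, \eqref{eq:qLip} and \eqref{eq:q} imply
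\[
\|G^{(1)}_{q,b}-G^{(1)}_{\tilde q,b}\|_2\lesssim d\kappa\ell.
\]
On the other hand, by \eqref{eq:crude},
\[
\big\la G^{(1)}_{q,a}-G^{(1)}_{q,b},\F_q\psi\big\ra=-i\lambda\Q_c(\varphi,\varphi,\varphi,\psi)+\bigo(t_*^{-1/2}).
\]
This proves \eqref{eq:cubic2}, and \eqref{eq:cubic1} for equal Schwartz arguments. In general, normalize the $\varphi_j$, insert $\varphi=\sum_je^{i\theta_j}\varphi_j$, and average against $e^{-i(\theta_1-\theta_2+\theta_3)}$. The result is $2\Q_c(\varphi_1,\varphi_2,\varphi_3,\psi)$. Density completes the proof.
\end{proof}

\subsection{An exact formula for local averages}

\begin{lemma}\label{lem:local}
If $\varphi\in C_c^\infty(\R\setminus\{0\})$, then
\[
\int c\,|\varphi|^4dx=-4\Re\Q_c(\varphi,\varphi,\varphi,i\varphi'').
\]
\end{lemma}
\begin{proof}
The function $\varphi$ lies in the domain of every power of $H$. Hence $u=U(t)\varphi$ belongs to $C^1(\R;H^1)$, and $u_t=U(t)(i\varphi'')$. Integrate $\frac d{dt}\int c|u|^4=4\Re\int c|u|^2u\,\overline{u_t}$ over $(0,\infty)$ and use \eqref{eq:crude}.
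\end{proof}

\begin{remark}
The lemma also holds for $q=0$. Consider the ordinary scattering map for the nonlinearity $a|u|^2u$ with $a\in L^1\cap H^1$, for which \cite{CM2} gives logarithmic stability. Let $d$ be the distance used there. By \cite[Lemma 2.1]{CM2} and homogeneity, $|\Q_c(\varphi,\varphi,\varphi,\varphi)|\lesssim d^{1/2}\|\varphi\|_2^4$. Polarizing and testing with a bump of width $h$ gives $\|c\|_\infty\lesssim h^{1/2}+d^{1/2}h^{-1}$. So that problem is also H\"older stable, with $\|c\|_\infty\lesssim d^{1/6}$.
\end{remark}

\subsection{Wave packet testing far from the origin}
The natural variable for large $x$ is $s=1/x$. Define
\[
\mu(s)=\mathbf 1_+(s)\,s^{-2}c(1/s).
\]
Then $\|\mu\|_{L^1}\le\|c\|_{L^1}$, $\|\mu\|_2\le\|xc\|_2$, and $\int_x^\infty c=\int_0^{1/x}\mu$ for $x>0$.

\begin{proposition}\label{prop:far}
Let $\hat m\in C_c^\infty(\R\setminus\{0\})$. For all $K>0$ and $s_0\in\R$,
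\[
\Big|\int s\mu(s)\,m\big(K^2(s-s_0)\big)ds\Big|\lesssim_mDK+s_0^2+K^{-4}.
\]
\end{proposition}
\begin{proof}
Put $\nu=K^{-1}+K|s_0|$, so that $s_0^2+K^{-4}\sim\nu^2K^{-2}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
\int|s\mu(s)|\,\la K^2(s-s_0)\ra^{-2}ds\lesssim\nu K^{-2}.
\end{equation}
We may therefore assume that $\nu$ is small. Since $\mu$ is real, we may also assume that $\hat m$ is supported in $\R_-$. Then there are $\chi_\pm\in C_c^\infty(\R_\pm)$ with
\[
\overline{m(\sigma)}=4\pi\int e^{i\sigma\theta^2/2}\chi_+(\theta)\chi_-(-\theta)\,d\theta.
\]
Set
\[
g_\pm(\sigma,Y)=\int e^{-iY\theta/2+i\sigma\theta^2/4}\chi_\pm(\theta)\,d\theta,\qquad\Pi=\overline{g_+g_-}.
\]
Then $\int\Pi(\sigma,Y)\,dY=m(\sigma)$. The function $g_\pm$ and its derivatives are bounded, and they decay rapidly outside any conic neighborhood of $\{Y\in\sigma\operatorname{supp}\chi_\pm\}$. These two cones meet only at the origin. Hence $\Pi\in\mathcal S(\R^2)$.

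\smallskip\noindent\emph{The test functions.} Let
\[
\varphi_0=xe^{-x^2},\qquad\varphi_\pm=K^{-1/2}\chi_\pm(x/K)e^{ix/2-is_0x^2/4},
\]
and let $w_0,w_\pm$ be their free evolutions. With $E=(4\pi it)^{-1/2}e^{ix^2/4t}$, the kernel of $U_0$ gives
\[
w_0=E\,v\Big(\frac1t,\frac xt\Big),\qquad w_\pm=E\,K^{1/2}g_\pm\Big(K^2\Big(\frac1t-s_0\Big),K\Big(\frac xt-1\Big)\Big).
\]
Here $v(s,y)=\int e^{-iyx/2+isx^2/4}\varphi_0(x)\,dx$ is bounded and Lipschitz on $\R^2$, and $v(0,1)\ne0$.

We compare these waves with the delta flow. Since $\varphi_0$ is odd, $U(t)\varphi_0=w_0$. Since $\varphi_+$ is supported in $\R_+$,
\[
U(t)\varphi_+(x)=w_+(t,x)-\frac q2\int_0^\infty e^{-qy/2}w_+(t,-|x|-y)\,dy.
\]
This standard formula (compare \cite{HMZ}) is verified by checking the initial value and the jump condition at $x=0$. For $x\le0$ the arguments of $g_+$ satisfy $Y\le-K$ and $\sigma\ge-\nu K$, so its phase has derivative $\gtrsim K+|\sigma|$. Thus
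\[
\|U(t)\varphi_+-\mathbf 1_+w_+\|_\infty\lesssim t^{-1/2}K^{-5}.
\]
Nonstationary phase also shows that $k=\mathbf 1_{\{\xi>1/4\}}\widehat{\varphi_-}$ satisfies $\|k-\widehat{\varphi_-}\|_2\lesssim K^{-5}$. Define $\psi$ by
\[
\F_q\psi(\xi)=k(\xi)-\big(\overline R/\overline T\big)(\xi)\,k(-\xi).
\]
Then $\|\psi\|_2\lesssim1$, and $\widehat{\psi^+}=k$ in \eqref{eq:half}. Therefore $\|U(t)\psi-w_-\|_{L^2(\R_+)}\lesssim K^{-5}$.

We have $\|\varphi_+\|_\Sigma\lesssim K$, $\|cw_0^2\|_2\lesssim\la t\ra^{-1}$ and $\|w_+\|_\infty\lesssim(K/t)^{1/2}$. Applying \eqref{eq:cubic1} to $\Q_c(\varphi_0,\varphi_+,\varphi_0,\psi)$ now gives
\begin{equation}\label{eq:farQ}
\Big|\int_0^\infty\!\!\int_0^\infty c\,w_0^2\,\overline{w_+w_-}\,dx\,dt\Big|\lesssim DK+K^{-4}.
\end{equation}

\smallskip\noindent\emph{The kernel.} Substitute $s=1/x$ and $x/t=y=1+Y/K$, and write $\sigma=K^2(s-s_0)$. The integral in \eqref{eq:farQ} equals $(4\pi)^{-2}\int s\mu(s)\mathcal K(s)\,ds$, where
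\[
\mathcal K(s)=\int_{-K}^\infty v(sy,y)^2\,\Pi(\sigma+KsY,Y)\,dY.
\]
As $\Pi$ is Schwartz, the region $|Y|>K/2$ contributes at most
\[
CK^{-4}\int\la\sigma+KsY\ra^{-2}dY\lesssim K^{-4}s^{-1}.
\]
For $|Y|\le K/2$ we have $KsY=\sigma Y/K+Ks_0Y$. So every point of the segment from $(\sigma,Y)$ to $(\sigma+KsY,Y)$ has norm $\gtrsim|\sigma|+|Y|$, and
\begin{gather*}
|\Pi(\sigma+KsY,Y)-\Pi(\sigma,Y)|\lesssim\nu\la\sigma\ra^{-2}\la Y\ra^{-2},\\
|v(sy,y)-v(0,1)|\lesssim\nu\la\sigma\ra\la Y\ra.
\end{gather*}
Also $\int_{|Y|>K/2}|\Pi(\sigma,Y)|\,dY\lesssim\nu\la\sigma\ra^{-2}$. Altogether,
\[
\mathcal K(s)=v(0,1)^2m(\sigma)+\bigo\big(\nu\la\sigma\ra^{-2}+K^{-4}s^{-1}\big).
\]
The proposition follows from \eqref{eq:CS}, \eqref{eq:farQ} and $\|\mu\|_{L^1}\lesssim1$.
\end{proof}

\section{Stability of the coefficient and of its primitives}\label{sec:stab}
Fix a nonnegative $\eta\in C_c^\infty((\frac12,2))$ with $\sum_{h\in2^{\mathbb Z}}\eta(x/h)^4=1$ for $x>0$. For $x_0\ge0$ and $h>0$ let $\varphi_{x_0,h}(x)=\eta((x-x_0)/h)$. Then
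\begin{equation}\label{eq:bump}
\|\varphi_{x_0,h}\|_2\sim h^{1/2},\qquad\|\varphi_{x_0,h}\|_\Sigma\sim h^{1/2}(h^{-1}+h+x_0),\qquad\|\varphi_{x_0,h}''\|_2\sim h^{-3/2}.
\end{equation}
Reflection commutes with $U(t)$, so the bounds of Proposition \ref{prop:cubic} also hold for $c(-x)$. It therefore suffices to work on $\R_+$.

\begin{proof}[Proof of \eqref{eq:stab_inf}]
Here $\|c\|_\Sigma\lesssim1$. Thus $|c(x)-c(y)|\lesssim|x-y|^{1/2}$, and $|c(x)|\lesssim|x|^{-1/2}$ by \eqref{eq:pt} with $t=0$. Let $h=d^{2/9}$. If $x_0\ge h^{-1}$, then $|c(x_0)|\lesssim h^{1/2}=d^{1/9}$.

Let $0\le x_0\le h^{-1}$ and $\varphi=\varphi_{x_0,h}$. Then $\|\varphi\|_\Sigma\sim h^{-1/2}$ and $\|\varphi\|_2\lesssim h\|\varphi\|_\Sigma$. Since $2/9>1/5$, estimate \eqref{eq:cubic2} applies, and Lemma \ref{lem:local} gives $|\int c\varphi^4|\lesssim dh^{-3}$. As $\int\varphi^4\sim h$,
\[
|c(x_0)|\lesssim h^{1/2}+dh^{-4}=2d^{1/9}.\qedhere
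\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:stab_pr}]
Let $\delta=D^{1/4}$ and $\mathcal C(x)=\int_x^\infty c$. It suffices to prove
\begin{equation}\label{eq:goal}
|\mathcal C(x_0)|\lesssim\delta\log(1/\delta),\qquad x_0>0.
\end{equation}

\smallskip\noindent\emph{The case $x_0\ge1/\delta$.} Let $P_\omega$, $\omega\in2^{\mathbb Z}$, be self-adjoint Littlewood--Paley multipliers in $s$ with $\sum P_\omega^2=1$. Proposition \ref{prop:far} with $K^2=\omega$ gives
\begin{equation}\label{eq:LP}
|P_\omega(s\mu)(s)|\lesssim D\omega^{3/2}+\omega s^2+\omega^{-1}.
\end{equation}
Choose a compactly supported function $\Phi$ of bounded variation that equals $s^{-1}\mathbf 1_{[1/2,1]}$ on $\R_+$, with its values on $\R_-$ chosen so that $\int\Phi=\int s\Phi=0$. Put $\Phi_\rho(s)=\rho^{-1}\Phi(s/\rho)$ for $\delta^2\le\rho\le\delta$. Since $\mu$ vanishes on $\R_-$,
\[
\int_{\rho/2}^\rho\mu=\int s\mu\,\Phi_\rho.
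\]
Using the vanishing moments when $\omega\rho\le1$ and the bounded variation when $\omega\rho\ge1$, we have
\[
\int|s|^j|P_\omega\Phi_\rho|\,ds\lesssim\min\{(\omega\rho)^2,(\omega\rho)^{-1}\}(\rho+\omega^{-1})^j,\qquad j=0,2.
\]
Moreover $|\hat\Phi|+|\hat\Phi'|\lesssim\la\xi\ra^{-1}$, so $\|s\sum_{\omega>\delta^{-2}}P_\omega^2\Phi_\rho\|_2\lesssim\delta$. We pair these high frequencies with $\mu\in L^2$ and use \eqref{eq:LP} for the rest:
\begin{align*}
\Big|\int_{\rho/2}^\rho\mu\Big|&\lesssim\delta+\sum_{\omega\le\delta^{-2}}\min\{(\omega\rho)^2,(\omega\rho)^{-1}\}\big(D\omega^{3/2}+\omega\rho^2+\omega^{-1}\big)\\
&\lesssim\delta+\delta^3\rho^{-1}+\rho\log(1/\delta).
\end{align*}
Sum over those $\rho=2^{-j}/x_0$, $j\ge0$, that are at least $\delta^2$. The remaining part of $\int_0^{1/x_0}\mu$ is at most $\int_0^{\delta^2}|\mu|\lesssim\delta$. This proves \eqref{eq:goal} in this case.

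\smallskip\noindent\emph{The case $x_0<1/\delta$.} We have $\mathcal C(x_0)=\sum_{h\in2^{\mathbb Z}}\int c\,\varphi_{x_0,h}^4$. The scales $h<\delta$ contribute $\bigo(\delta)$, because $c$ is bounded. For $\delta\le h\le2/\delta$, Lemma \ref{lem:local}, \eqref{eq:cubic1} and \eqref{eq:bump} give
\[
\Big|\int c\,\varphi_{x_0,h}^4\Big|\lesssim D\,(h^{1/2}/\delta)^3h^{-3/2}=\delta,
\]
and there are $\bigo(\log(1/\delta))$ such scales. Finally, $\Psi=\sum_{h>2/\delta}\varphi_{x_0,h}^4$ vanishes for $x\le1/\delta$ and satisfies $\|\Psi'\|_{L^1}\lesssim1$. So $\int c\Psi=\int\mathcal C\Psi'$ is controlled by the first case.
\end{proof}

\section{Optimality of the exponents}\label{sec:opt}
In this section $q$ is fixed, $\eps=\|\varphi\|_\Sigma\le r_0$, and $u$ is the solution of \eqref{main} with $a=0$. All estimates are uniform in $\varphi$. We write
\[
\mathcal Lz=\lambda(2|u|^2z+u^2\bar z).
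\]

\subsection{Slow growth of the linearized flow}

\begin{lemma}\label{lem:window}
There is a constant $C_1$ such that for every $L\ge3$ the following holds for all sufficiently large $t_0$. Suppose that $z\in C([t_0,Lt_0];L^2)$ solves $iz_t+z_{xx}=\mathcal Lz$ in distributions on $\{x\ne0\}$, and let $Z=\sup_t\|z(t)\|_2$. Then, for $t_0\le t_1\le Lt_0$,
\[
\Big|2\lambda\int_{t_0}^{t_1}\Im\int(\bar uz)^2dx\,dt\Big|\le C_1(\log L)^3\|z(t_0)\|_2^2+\tfrac12Z^2.
\]
\end{lemma}
\begin{proof}
We use a parameter $K\ge1$, to be chosen in terms of $L$. The symbol $o(1)$ refers to $t_0\to\infty$ with $L$ and $K$ fixed.

\smallskip\noindent\emph{Reduction to a system.} Let $t=t_0\tau$ and $x=\sqrt{t_0}\,\tau Y$, and write
\[
u=t^{-1/2}e^{ix^2/4t}v(\tau,Y),\qquad z=t_0^{-1/4}\tau^{-1/2}e^{ix^2/4t}\zeta(\tau,Y).
\]
Then $\|\zeta\|_2=\|z\|_2$, and for $Y\ne0$
\[
iv_\tau+\tau^{-2}v_{YY}=\frac\lambda\tau|v|^2v,\qquad i\zeta_\tau+\tau^{-2}\zeta_{YY}=\frac\lambda\tau(2|v|^2\zeta+v^2\bar\zeta).
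\]
By \eqref{eq:apriori}, we have $4|\lambda|\|v\|_\infty^2\le1$ for small $r_0$, as well as
\[
\|v_Y\|_2=\tfrac12t_0^{-1/4}\|Ju\|_2=o(1),\qquad|v(\tau,0)|=o(1).
\]
In particular $v=o(1)$ for $|Y|\le2$. By Lemma \ref{lem:asy} and \eqref{eq:rate}, $|v(\tau,Y)|^2=\frac12|G_\infty(Y/2\sqrt{t_0})|^2+o(1)$. Hence $p(Y):=2\lambda|v(1,Y)|^2$ satisfies
\[
|p|\le\tfrac12,\qquad\|p'\|_2=o(1),\qquad\big\|2\lambda|v(\tau)|^2-p\big\|_\infty=o(1).
\]

Let $\chi$ be a smooth real cutoff equal to $0$ for $|Y|\le1$ and to $1$ for $|Y|\ge2$. Put $V=\chi v$ and $\sigma=\overline V\zeta=\sigma_1+i\sigma_2$. The product rule, justified by mollifying $\zeta$, gives
\[
i\sigma_\tau+\tau^{-2}\sigma_{YY}=\frac{2\lambda}\tau|v|^2\sigma_1+\tau^{-2}\big[2\partial_Y(\overline{V_Y}\zeta)-(2\chi'\overline{v_Y}+\chi''\bar v)\zeta\big].
\]
With $A=-\partial_Y^2$, it follows that
\begin{equation}\label{eq:sys}
\partial_\tau\sigma_1=\tau^{-2}A\sigma_2,\qquad\partial_\tau\sigma_2=-(\tau^{-2}A+\tau^{-1}p)\sigma_1
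\end{equation}
up to errors of size $o(1)Z$ in $H^{-2}$. The quantity to be estimated is
\[
4\lambda\int_1^{\tau_1}\la\sigma_1,\sigma_2\ra\frac{d\tau}\tau+o(1)Z^2,\qquad\tau_1=t_1/t_0.
\]
Let $P$ be a smooth even Fourier multiplier with values in $[0,1]$, equal to $1$ on $[-K,K]$ and supported in $[-2K,2K]$.

\smallskip\noindent\emph{High frequencies.} The operator $B=(1-P^2)A^{-1}$ maps $H^{-2}$ to $L^2$ and has norm at most $K^{-2}$ on $L^2$. The first equation in \eqref{eq:sys} gives
\[
\partial_\tau\la B\sigma_1,\sigma_1\ra=2\tau^{-2}\la(1-P^2)\sigma_1,\sigma_2\ra+o(1)Z^2.
\]
Multiplying by $\tau$ and integrating by parts, we obtain
\begin{equation}\label{eq:high}
\Big|\int_1^{\tau_1}\la(1-P^2)\sigma_1,\sigma_2\ra\frac{d\tau}\tau\Big|\le\big(CLK^{-2}+o(1)\big)Z^2.
\end{equation}

\smallskip\noindent\emph{Low frequencies.} Suppose first that $A\ge0$ and $p\in[-\frac12,\frac12]$ are numbers. We claim that the fundamental matrix of \eqref{eq:sys} from time $1$ is $\bigo(\log L)$ on $[1,L]$, with an absolute constant. For $\tau\le A$, the energy $(1+p\tau/A)\sigma_1^2+\sigma_2^2$ has derivative $p\sigma_1^2/A$, so it grows by a bounded factor. For $\tau\ge\tau_*=\max\{1,A\}$, the pair $(\sigma_1,\sigma_2+p\log(\tau/\tau_*)\sigma_1)$ solves a linear system with coefficients $\bigo(\tau_*\tau^{-2}(1+\log(\tau/\tau_*))^2)$. Their integral is bounded, and the claim follows.

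Return now to operators. Convolution with a Schwartz function $k$ commutes with $p$ up to an operator of norm at most $\|p'\|_2\int|Y|^{1/2}|k|\,dY=o(1)$. Let $\tilde A$ be a multiplier with nonnegative even symbol in $C_c^\infty$ that agrees with $A$ on the support of $P$. Then $(P\sigma_1,P\sigma_2)$ solves \eqref{eq:sys} with $\tilde A$ in place of $A$, up to errors $o(1)Z$ in $L^2$.

The propagator of this system is a Dyson series in the bounded operators $\tilde A$ and $p$. The series converges uniformly, and its sum is Lipschitz in $\tau$, with bounds depending only on $K$ and $L$. Take any sequence $t_0\to\infty$, allowing $u$ to vary. In the $C^*$-algebra of bounded sequences of operators on $L^2$ modulo null sequences, $\tilde A$ and $p$ define commuting self-adjoint elements. Their spectra lie in $[0,\infty)$ and $[-\frac12,\frac12]$. By the joint functional calculus and the scalar claim, the propagator from time $1$ has norm at most $C\log L+o(1)$. Duhamel's formula then yields
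\[
\|P\sigma(\tau)\|_2\le C\log L\,\|z(t_0)\|_2+o(1)Z.
\]
Therefore
\[
\int_1^{\tau_1}|\la P\sigma_1,P\sigma_2\ra|\frac{d\tau}\tau\le C(\log L)^3\|z(t_0)\|_2^2+o(1)Z^2.
\]
Combine this with \eqref{eq:high}, taking $K^2$ to be a large multiple of $L$.
\end{proof}

\begin{proposition}\label{prop:slow}
Let $\mathcal U(t,s)$ be the real-linear propagator of $iz_t=Hz+\mathcal Lz$. For every $\gamma>0$ and $0\le s\le t$,
\[
\|\mathcal U(t,s)\|_{L^2\to L^2}\lesssim_\gamma\la t\ra^\gamma,\qquad\|u(t)\|_{\Sigma_t}\lesssim_\gamma\eps\la t\ra^\gamma.
\]
\end{proposition}
\begin{proof}
A solution of the linearized equation satisfies $\partial_t\|z\|_2^2=-2\lambda\Im\int(\bar uz)^2$. By Lemma \ref{lem:window}, $\|z\|_2^2$ grows by a factor of at most $2+2C_1(\log L)^3$ on $[t_0,Lt_0]$ when $t_0$ is large. Choose $L$ so that this factor is below $L^\gamma$, and iterate. On the remaining bounded time interval use Gronwall's inequality. This proves the first bound.

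The function $f(t)=U(-t)u(t)$ lies in $C^1([0,\infty);\Sigma)$, and
\begin{equation}\label{eq:fprime}
\|f'(t)\|_\Sigma\lesssim\la t\ra^{-1}\|u(t)\|_{\Sigma_t}.
\end{equation}
Minkowski's inequality, \eqref{eq:trace} and \eqref{eq:apriori} give
\[
\|t^{1/2}u(t,0)\|_{L^2_t(\R_+)}\lesssim\eps+\int_0^\infty\la s\ra^{-1/4}\|f'(s)\|_\Sigma\,ds\lesssim\eps.
\]
Let $z=iJu$, which solves $iz_t+z_{xx}=\mathcal Lz$ for $x\ne0$, and let $E(t)=\|z\|_2^2+4qt^2|u(t,0)|^2$. Then $E(t)$ is the quadratic form \eqref{eq:pc} evaluated at $f(t)$. In the chain rule the nonlinearity contributes nothing to the trace term, since $\Re(-i\lambda|u(t,0)|^4)=0$. Hence
\[
E'=4qt|u(t,0)|^2-2\lambda\Im\int(\bar uz)^2.
\]
Lemma \ref{lem:window} gives $\sup_{[t_0,Lt_0]}E\le(2+2C_1(\log L)^3)E(t_0)+C\eps^2$, and we iterate as before. The $H^1$ norm is $\bigo(\eps)$ by the conservation laws.
\end{proof}

\subsection{Reduction to the linearized equation}
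Let $N$ be large and $t_*=N^{25}$. From now on $0\le t\le t_*$, and $A\lessapprox B$ means that $A\lesssim_\gamma N^\gamma B$ for every $\gamma>0$.

Let $\|c\|_{\mathrm{ad}}\le1$. Let $u_c$ be the solution with coefficient $c$ and datum $\varphi$, let $F_c$ be its profile, and put $z=u_c-u$. By \eqref{eq:FG} and Proposition \ref{prop:direct},
\begin{equation}\label{eq:Sdiff}
\|S_{q,c}(\varphi)-S_{q,0}(\varphi)\|_{L^2\times L^2}\lessapprox\eps N^{-5}+\|z(t_*)\|_2+\sup_{1\le t\le t_*}\big\||F_c|^2-|F|^2\big\|_2.
\end{equation}
We have $\partial_t\|z\|_2\le Cr_0^2\la t\ra^{-1}(\|z\|_2+\eps\|c\|_\infty)$, and we may assume $Cr_0^2\le\beta$. Note that $t_*^\beta=N^{1/40}$. Gronwall's inequality, \eqref{eq:decay}, \eqref{eq:W} and \eqref{eq:apriori} imply
\begin{equation}\label{eq:zcrude}
\|z\|_2\lesssim\eps\|c\|_\infty N^{1/40},\qquad\la t\ra^{1/2}\|z\|_\infty+\|\W_tz\|_\infty\lesssim\|c\|_\infty^{1/2}N^{1/40}.
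\end{equation}
Define $z_1$ by
\[
(i\partial_t-H-\mathcal L)z_1=\lambda c|u|^2u,\qquad z_1(0)=0.
\]
The function $z$ solves the same equation with an additional term bounded by
\[
C\big(\|c\|_\infty\la t\ra^{-1}+\la t\ra^{-1/2}\|z\|_\infty\big)|z|.
\]
So Proposition \ref{prop:slow} gives
\begin{equation}\label{eq:zz1}
\sup_t\|z-z_1\|_2\lessapprox\|c\|_\infty^{1/2}N^{1/40}\sup_t\|z\|_2.
\end{equation}

\subsection{A narrow bump}
Fix a real, nonzero $\chi\in\mathcal S$ with $\hat\chi$ supported in $\{1\le|\xi|\le2\}$, and set
\[
a_N(x)=N^{-1/2}\chi\big(N(x-N)\big).
\]
After multiplying $\chi$ by a small constant, $\|a_N\|_{\mathrm{ad}}+\|a_N'\|_2\le1$. Clearly $\|a_N\|_\infty\sim N^{-1/2}$ and $\|a_N\|_{L^1}\sim N^{-3/2}$.

\begin{lemma}\label{lem:narrow}
Let $u_j=U(t)f_j$, where $\|f_j\|_\Sigma\le1$ for $j\le3$ and $\|f_4\|_2\le1$. For every bounded interval $I\subset[0,\infty)$,
\[
\Big|\int_I\!\int a_N\,u_1\bar u_2u_3\bar u_4\,dx\,dt\Big|\lesssim N^{-9/2}.
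\]
\end{lemma}
\begin{proof}
The norm $\|a_N\|_{L^2(x<N/2)}$ decays faster than any power of $N$. By \eqref{eq:crude} and its free analogue, the region $x<N/2$ is negligible in all the integrals below. In view of \eqref{eq:half} and Lemma \ref{lem:Fq}, we may thus assume that the $u_j$ are free waves.

Split each $u_j$ smoothly into a low part, with $|\xi|\le N/10$, and a high part, with $|\xi|\ge N/20$. Fix $x\ge N/2$. The following bounds hold, with $t$ ranging over $\R$.
\begin{itemize}
\item For $j\le3$, both parts of $u_j$ are $\bigo(N^{-1/2})$ in $L^\infty_t$, by \eqref{eq:pt}.
\item The low part of $u_4$ is $\bigo(N^{1/2})$ in $L^\infty_t$, by Bernstein's inequality.
\item By Plancherel's theorem in $t$, the high part of $u_j$ is $\bigo(N^{-3/2})$ in $L^2_t$ for $j\le3$, and $\bigo(N^{-1/2})$ for $j=4$.
\end{itemize}

The term with four low factors vanishes after integration in $x$. If at least two factors are high, we put two of them in $L^2_t$, including $u_4$ if it is high. The time integral is then $\bigo(N^{-3})$.

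Suppose that exactly one factor is high. Because of the support of $\widehat{a_N}$, we may smoothly restrict that factor to $N/2\le|\xi|\le3N$. The product is then $\bigo(N^{-1})$ in $L^\infty_t$, and its time frequencies have modulus at least $N^2/5$. Bohr's inequality states that a bounded function $g$ with no spectrum in $(-\Lambda,\Lambda)$ satisfies $|\int_Ig|\lesssim\Lambda^{-1}\|g\|_\infty$. So the time integral is again $\bigo(N^{-3})$. Multiplying by $\|a_N\|_{L^1}$ completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:opt1}]
Take $c=a_N$. We have
\[
u(t)=U(t)\varphi+\int_0^{t_*}\mathbf 1_{\{s\le t\}}U(t)f'(s)\,ds,\qquad\int_0^{t_*}\|f'(s)\|_\Sigma\,ds\lessapprox\eps,
\]
by \eqref{eq:fprime} and Proposition \ref{prop:slow}. Insert this representation into each factor of $|u|^2u$. Lemma \ref{lem:narrow} and duality show that
\[
z_0(t):=-i\lambda\int_0^tU(t-s)\big[c|u|^2u\big]ds
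\]
satisfies $\|z_0\|_2\lessapprox\eps N^{-9/2}$. Since $(i\partial_t-H-\mathcal L)(z_1-z_0)=\mathcal Lz_0$, Proposition \ref{prop:slow} gives the same bound for $z_1$. The right side of \eqref{eq:zz1} carries a negative power of $N$ and can be absorbed, so $\|z\|_2\lessapprox\eps N^{-9/2}$. Finally $\||F_c|^2-|F|^2\|_2\lesssim\|z\|_2$, and \eqref{eq:Sdiff} yields \eqref{eq:opt1}.
\end{proof}

\subsection{A wide bump}
Fix a small, real, nonzero $\chi\in C_c^\infty((1,2))$, and set
\[
\alpha=N^{-3/2},\qquad\Gamma(x)=\alpha\chi(x/N),\qquad b_N=x\Gamma'.
\]
Then $\|b_N\|_{\mathrm{ad}}+\|b_N'\|_2\le1$, $\|b_N\|_\infty\sim\alpha$ and $\|b_N\|_{\mathrm{pr}}\sim N^{-1/2}$. To leading order this coefficient only changes the phase of the solution, and the change is undone once the wave has crossed $[N,2N]$.

\begin{proof}[Proof of \eqref{eq:opt2}]
Take $c=b_N$ and $h=N^{1/2}$. Let $k$ be a standard mollifier at scale $h$, and define
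\[
\rho=|u|^2,\qquad\vartheta=t\,\Gamma\cdot(k*\rho),\qquad z_0=-i\lambda\vartheta u.
\]
The function $z_0$ is supported in $[N,2N]$ and vanishes at $t=0$. Since $\vartheta$ is real, the equation for $u$ and the identity $2itu_x=Ju-xu$ give
\[
(i\partial_t-H-\mathcal L)z_0=\lambda\Big[\Big(\vartheta_t+\frac xt\vartheta_x\Big)u-\frac1t\vartheta_xJu-i\vartheta_{xx}u\Big].
\]
Local conservation of mass reads $(\partial_t+\frac xt\partial_x)(t\rho)=\partial_x\Re(\bar uJu)$. Convolving with $k$, we find $(i\partial_t-H-\mathcal L)(z_0-z_1)=\lambda\mathcal E$, where
\[
\mathcal E=c\,(k*\rho-\rho)u+\Gamma\big[k'*\Re(\bar uJu)+(xk)*\rho_x\big]u-\frac1t\vartheta_xJu-i\vartheta_{xx}u.
\]

Put $w=(t+N)^{-1}$ and $I=[N/2,3N]$. By Proposition \ref{prop:slow}, Lemma \ref{lem:pt} and \eqref{eq:Jid}, we have $\|Ju\|_2\lessapprox\eps$ and
\[
\|u\|_{L^\infty(I)}\lessapprox\eps w^{1/2},\qquad\la t\ra\|\rho_x\|_{L^2(I)}\lessapprox w^{1/2},\qquad t\|\rho\|_{L^2(I)}\lessapprox Nw^{1/2}.
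\]
It follows that
\begin{equation}\label{eq:theta}
\|\vartheta\|_\infty+h\|\vartheta_x\|_\infty\lessapprox\alpha tw,\qquad N^{-1}\|\vartheta\|_2+\|\vartheta_x\|_2+h\|\vartheta_{xx}\|_2\lessapprox\alpha w^{1/2}.
\end{equation}
On the support of $\Gamma$, the functions $k*\rho-\rho$ and $(xk)*\rho_x$ have $L^2$ norm $\bigo(h\|\rho_x\|_{L^2(I)})$. Also $\|k'\|_{L^1}\lesssim h^{-1}$. Therefore
\[
\|\mathcal E(t)\|_2\lessapprox\frac{\eps\alpha}{t+N}\Big(\frac h{\la t\ra}+\frac1h\Big),\qquad\int_0^{t_*}\|\mathcal E\|_2\,dt\lessapprox\eps\alpha N^{-1/2}=\eps N^{-2}.
\]
Note that $\alpha^{3/2}N^{1/20}\le N^{-2}$. Proposition \ref{prop:slow}, \eqref{eq:zcrude} and \eqref{eq:zz1} now imply
\begin{equation}\label{eq:zz0}
\sup_t\|z-z_0\|_2\lessapprox\eps N^{-2}.
\end{equation}
By \eqref{eq:theta}, $\|z_0(t_*)\|_2\lessapprox\eps\alpha N/t_*$. Hence $\|z(t_*)\|_2\lessapprox\eps N^{-2}$.

It remains to bound the last term in \eqref{eq:Sdiff}. Since $F_c=F+\W_tz$, estimates \eqref{eq:zcrude} and \eqref{eq:zz0} give
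\[
\big\||F_c|^2-|F|^2-2\Re(\overline F\,\W_tz_0)\big\|_2\lessapprox\eps N^{-2}.
\]
Now $\A_tz_0=-i\lambda\vartheta(t,2t\xi)\A_tu$, so $\Re(\overline{\A_tu}\,\A_tz_0)=0$. Moreover $\|z_0\|_{\Sigma_t}\lessapprox\eps\alpha tw$, by \eqref{eq:theta} and $J(\vartheta u)=\vartheta Ju+2it\vartheta_xu$. Lemma \ref{lem:asy} thus yields, for $t\ge1$,
\[
\|\Re(\overline F\,\W_tz_0)\|_2\lesssim t^{-1/2}\big(\|z_0\|_{\Sigma_t}+\|\vartheta\|_\infty\|u\|_{\Sigma_t}\big)\lessapprox\frac{\eps\alpha t^{1/2}}{t+N}\le\eps N^{-2}.
\]
Inserting these bounds in \eqref{eq:Sdiff} proves \eqref{eq:opt2}, and with it Theorem \ref{thm:opt}.
\end{proof}

\end{document}
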